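# Explicit Samplers and Extractors with Optimal Seed Length

Claude

*Autonomous unpublished manuscript*

## Abstract

An averaging sampler estimates the mean of a bounded function on $m$-bit strings with error $\epsilon$ and failure probability $\delta$. In general this takes $\Omega(\epsilon^{-2}\log(1/\delta))$ samples. It is a long-standing problem to attain this number explicitly with $O(m+\log(1/\delta)+\log(1/\epsilon))$ random bits.

We construct a sampler with the optimal number of samples for all parameters. Its randomness meets the above target when $1/\epsilon$ is polynomially bounded in $\log\log(1/\delta)$, and also when $\epsilon$ is sufficiently small compared with $\delta$. In all other cases it is within a factor $O(\log\log(1/\epsilon))$ of the target, where the best previous overhead was logarithmic. As a consequence, we obtain explicit strong extractors for high-entropy sources whose seed length meets the bound of Radhakrishnan and Ta-Shma up to an additive constant.

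*Keywords: Derandomization theory, randomness extractors, averaging samplers, Reed–Solomon codes, Gilbert–Varshamov bound.*

## 1 Introduction

Suppose that we wish to estimate the average of a function $f\colon\{0,1\}^m\to[0,1]$ by evaluating it at a few points. Independent points do the job with $O(\epsilon^{-2}\log(1/\delta))$ evaluations, and fewer do not suffice in general [CEG95]. However, every point costs $m$ fresh random bits. An *averaging sampler* [BR94] derives all the points from one short random string. How short can this string be, if the sampler must be explicit and may use only a constant factor more points?

This is also a question about extractors. A sampler with $2^d$ samples is essentially an extractor with seed length $d$ [Zuc97], and the optimal number of samples corresponds to the optimal seed length

$$d=\log(n-k)+2\log(1/\epsilon)+O(1) \tag{1}$$

for $n$-bit sources of min-entropy $k$ [RT00]. Cheraghchi's thesis [Che10] shows why such precision matters in coding theory. The number of measurements in its group testing schemes and the size of its code ensembles are proportional to $2^d$. The thesis names the gap between explicit and optimal extractors and condensers as a main limitation of these constructions.

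### 1.1 Results

Our main result is the following. Formal definitions appear in Section 2.

**Theorem 1.1.** *Let $m\ge1$ and $\epsilon,\delta\in(0,1/2]$, and define*

$$h:=\lceil\log(1/\delta)\rceil+3,\qquad J:=\log\Big(2+\frac{\log(1/\epsilon)}{\log\log h}\Big).$$

*There is an explicit strong $(\epsilon,\delta)$-sampler over $\{0,1\}^m$ with $O(h/\epsilon^2)$ samples and $m+O(Jh+\log(1/\epsilon))$ random bits. The hidden constants are absolute.*

Vadhan [Vad12, Open Problem 4.24] asks for this number of samples with $O(m+h+\log(1/\epsilon))$ random bits. Theorem 1.1 provides such a sampler in two ranges:

- when $\epsilon\ge1/\mathsf{polylog}(h)$, where $J=O(1)$;
- when $\log(1/\epsilon)\ge h\log h$, where $Jh=O(\log(1/\epsilon))$.

For extractors, the theorem takes the following form.

**Corollary 1.2.** *There is a constant $c$ such that the following holds. Let $\epsilon\in(0,1/2]$, $\Delta\ge\max\{4,\log(1/\epsilon)\}$, and*

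$$1\le m\le n-c\,\Delta\log\Big(2+\frac{\log(1/\epsilon)}{\log\log\Delta}\Big).$$

*Then there is an explicit strong $(n-\Delta,\epsilon)$-extractor with input length $n$, output length $m$, and seed length $\log\Delta+2\log(1/\epsilon)+O(1)$.*

Thus, for error $1/\mathsf{polylog}(n)$ and a constant entropy rate sufficiently close to $1$, we extract $\Omega(n)$ bits with the seed length (1). For error $1/\mathsf{poly}(n)$, the same holds at entropy rate $1-\Omega(1/\log\log n)$.

The construction can also be tuned to meet the randomness target for every $\epsilon$.

**Theorem 1.3.** *For every constant $\alpha>0$ and all $m,\epsilon,\delta$ as above, there is an explicit strong $(\epsilon,\delta)$-sampler with $O_\alpha(h/\epsilon^{2+\alpha})$ samples and $m+O_\alpha(h+\log(1/\epsilon))$ random bits.*

Table 1 compares these bounds with earlier work.

| Construction | Samples | Random bits |
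|---|---|---|
| Expander walks [Gil98] | $O(h/\epsilon^2)$ | $m+O(h/\epsilon^2)$ |
| [GKM15], combined with Theorem 2.2 | $O(h/\epsilon^2)$ | $m+O(h\log^2h)$ |
| [CW26] | $O(h/\epsilon^2)$ | $m+O(h\log(h/\epsilon))$ |
| [XZ25] | $O((h/\epsilon^2)^{1+\alpha})$ | $m+O(h)$ |
| Theorem 1.1 | $O(h/\epsilon^2)$ | $m+O(h\log\log(1/\epsilon))$ |
| Theorem 1.1, $\epsilon\ge1/\mathsf{polylog}(h)$ | $O(h/\epsilon^2)$ | $m+O(h)$ |
| Theorem 1.3 | $O(h/\epsilon^{2+\alpha})$ | $m+O(h)$ |

*Table 1: Explicit averaging samplers for $\delta\le\epsilon\le1/4$. Here $\alpha>0$ is any fixed constant.*

These results fall short of a complete solution in two ways. Between the two ranges above, the factor $J$ remains. Moreover, Corollary 1.2 requires a high entropy rate and loses $O(J\Delta)$ bits of entropy. It therefore does not give the optimal group testing schemes sought in [Che10], for which the entropy loss must be optimal too.

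### 1.2 Overview

Write the number of samples as $h2^b$. We want the sum of the sampled values to be within $O(h2^{b/2})$ of its mean. In Section 3 we merge the coordinates into groups and regard the sum over each group as a single new function. This yields a problem of the same kind, with $b$ replaced by about $0.9b$, at a cost of $O(h+b)$ random bits. The losses in accuracy over all rounds form a convergent series, which keeps the number of samples optimal.

Once $2^b\le\sqrt{\log h}$, we finish in one step with a random Reed–Solomon codeword. Its symbols are only $\Theta(h/\log h)$-wise independent, which is too little for a moment bound to give the required tail. In Section 4 we instead count the bad codewords, using the hidden-derivative method of [BCPZZ26].

## 2 Preliminaries

Unsubscripted logarithms have base $2$, and $[t]:=\{1,\dots,t\}$. For a function $f$ on a finite set, $\mathbb Ef$ denotes its average.

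**Definition 2.1.** A map from random strings to sequences $(z_1,\dots,z_t)\in(\{0,1\}^m)^t$ is a *strong $(\epsilon,\delta)$-sampler* if, for all $f_1,\dots,f_t\colon\{0,1\}^m\to[0,1]$,

$$\Pr\Big[\Big|\frac1t\sum_{i=1}^t\big(f_i(z_i)-\mathbb Ef_i\big)\Big|>\epsilon\Big]\le\delta .$$

It is an *$(\epsilon,\delta)$-sampler* if this holds whenever $f_1=\dots=f_t$. It is *explicit* if $z_i$ can be computed from $i$ and the random string in time $\mathsf{poly}(m,\log(1/\epsilon),\log(1/\delta))$.

A function $E$ is a *strong $(k,\epsilon)$-extractor* if $(Y,E(X,Y))$ is $\epsilon$-close to uniform in statistical distance, for every source $X$ of min-entropy at least $k$ and an independent uniform seed $Y$.

We use two known ingredients. The first is a sampler with polynomially many samples.

**Theorem 2.2** ([XZ25]; see also [CW26]). *For all $m$ and $0<\delta\le\epsilon\le1/2$, there is an explicit $(\epsilon,\delta)$-sampler over $\{0,1\}^m$ with $m+O(\log(1/\delta))$ random bits and $2^w$ samples, where $w=O(\log(1/\epsilon)+\log\log(1/\delta))$.*

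Taking the number of samples to be a power of two is harmless. One can halve $\epsilon$ and $\delta$, and then cycle through the sample list at least $2/\epsilon$ times.

The second ingredient is limited independence. By evaluating a random polynomial, $N$ uniform and $\ell$-wise independent $w$-bit strings can be generated from $\ell\max\{w,\lceil\log N\rceil\}$ random bits. For approximate independence we have the following.

**Theorem 2.3** ([NN93, AGHP92]). *Using $O(k+\log(1/\gamma)+\log\log N)$ random bits, one can generate $N$ bits, any $k$ of which are $\gamma$-close to uniform. Each bit is computable in time $\mathsf{poly}(k,\log(1/\gamma),\log N)$.*

## 3 Shrinking a Test

Fix an integer $h\ge4$. The sums that arise during the construction will all have the following form.

**Definition 3.1.** A *$(b,w,\sigma)$-test* is a function

$$f(z)=\sum_{i=1}^{h2^b}f_i(z_i),\qquad z_i\in\{0,1\}^w,$$

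where each $f_i$ is real-valued and satisfies

$$\mathbb Ef_i=0,\qquad \mathbb Ef_i^2\le\sigma^2,\qquad \max|f_i|\le\sigma2^{b/25}.$$

Its *scale* is $U:=\sigma h2^{b/2}$.

Our aim is to sample $z$ so that $|f(z)|=O(U)$, except with probability $O(2^{-h})$. Note that every $z$ satisfies the trivial bound

$$|f(z)|\le2^bU. \tag{2}$$

### 3.1 Reducing the Alphabet

We begin by replacing $\{0,1\}^m$ with a short list of candidates for each coordinate.

**Lemma 3.2.** *Let $b\ge2$ and $t:=h2^b$. For some $w=O(b+\log\log h)$, one can use $m+O(h+b)$ random bits to choose maps $\phi_1,\dots,\phi_t\colon\{0,1\}^w\to\{0,1\}^m$ with the following property. For all $f_1,\dots,f_t\colon\{0,1\}^m\to[0,1]$, with probability at least $1-2\cdot2^{-h}$,*

$$\Big|\sum_i\mathbb E(f_i\circ\phi_i)-\sum_i\mathbb Ef_i\Big|\le3h2^{b/2}.$$

*Proof.* Let $v:=\lceil\log t\rceil$ and $\epsilon_0:=2^{-b/2}$, so that $t\epsilon_0=h2^{b/2}$. Run the sampler of Theorem 2.2 with parameters $(\epsilon_0,2^{-h-b})$. Regard its output as a map $\phi\colon\{0,1\}^{w_0}\to\{0,1\}^m$, where $w_0=O(v)$. Apply its guarantee to the average of the $f_i$. Except with probability $2^{-h}$,

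$$\Big|\sum_i\mathbb E(f_i\circ\phi)-\sum_i\mathbb Ef_i\Big|\le t\epsilon_0 .$$

Next, take the sampler of Theorem 2.2 over $\{0,1\}^{w_0}$ with parameters $(\epsilon_0,2^{-2v})$. It uses $O(v)$ random bits and has $2^w$ samples, where $w=O(b+\log v)=O(b+\log\log h)$. Run it once for each $i\in[t]$, using $\ell$-wise independent random strings with $\ell:=\lceil h/v\rceil$. This costs $O(\ell v)=O(h+b)$ bits. Denote the outputs by $\chi_i\colon\{0,1\}^w\to\{0,1\}^{w_0}$, and set $\phi_i:=\phi\circ\chi_i$.

Fix $\phi$, and call $i$ bad if $|\mathbb E(f_i\circ\phi_i)-\mathbb E(f_i\circ\phi)|>\epsilon_0$. The probability that at least $\ell$ indices are bad is at most $(t2^{-2v})^\ell\le2^{-h}$. Otherwise, the second step adds an error of at most $t\epsilon_0+\ell\le2h2^{b/2}$. ∎

### 3.2 Merging Coordinates

The next lemma is the step that we iterate.

**Lemma 3.3.** *There is a constant $b_{\min}$ such that the following holds for every integer $b\ge b_{\min}$ and every $w$. Let*

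$$g:=\lfloor b/10\rfloor,\qquad b':=b-g,\qquad \eta:=2^{-b/100}.$$

*Using $O((h+b)(1+w/b))$ random bits, one can choose a map*

$$\Psi\colon(\{0,1\}^{3b'})^{h2^{b'}}\to(\{0,1\}^w)^{h2^b},$$

*each output symbol of which depends on one input symbol, with the following property. For every $(b,w,\sigma)$-test $f$ of scale $U$, with probability at least $1-2^{1-h-b}$, there is a $(b',3b',\sigma')$-test $f'$ of scale $(1+\eta)U$ such that*

$$|f(\Psi(z'))-f'(z')|\le\eta U\qquad\text{for all }z'.$$

*Proof.* Throughout, $b$ is assumed to be larger than a suitable absolute constant. Let $G:=2^g$ and $A:=\{0,1\}^{3b'}$, so that $2^{2.7b}\le|A|\le2^{3b}$. Partition $[h2^b]$ into $t':=h2^{b'}$ consecutive groups $I_1,\dots,I_{t'}$ of size $G$.

A *table* is a function $T\colon[G]\times A\to\{0,1\}^w$. Fix a generator that turns a uniform key of $\kappa:=250(w+3b)$ bits into a table with uniform, $250$-wise independent entries. Each group $u$ receives a key and hence a table $T_u$. Identifying $I_u$ with $[G]$, we define

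$$\Psi(z')_i:=T_u(i,z'_u)\qquad(i\in I_u).$$

Let $\ell:=\lceil4h/b\rceil+4$. The keys are generated by Theorem 2.3, so that any $\ell$ of them are $2^{-b\ell}$-close to uniform. The number of random bits is $O(\kappa\ell+\log\log(\kappa t'))$, which is within the stated bound.

*A single group.* For $a\in A$, define

$$F_u(a):=\frac1{\sigma\sqrt G}\sum_{i\in I_u}f_i(T_u(i,a)).$$

Call $u$ *good* if the following three conditions hold, and *bad* otherwise:

1. $|F_u(a)|\le2^{b/50}$ for all $a\in A$;
2. $|\mathbb EF_u|\le2^{-b/2}$;
3. $\mathbb EF_u^2\le1+\eta$.

We claim that, for a uniform key, $u$ is bad with probability at most $2^{-b}$.

For fixed $a$, the summands of $F_u(a)$ have mean zero and total variance at most $1$. They are bounded by $1$ in absolute value, since $2^{b/25}\le\sqrt G$. Hence, for even $q\le250$, the $q$th moment of $F_u(a)$ is at most $q^q$. To see this, expand the power and sort its terms by which of the $q$ indices coincide. Patterns with an unrepeated index contribute zero, and every other pattern contributes at most $1$.

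By Markov's inequality and a union bound, the first condition fails with probability at most $|A|\cdot250^{250}\cdot2^{-5b}=O(2^{-2b})$. For distinct $a$, the variables $F_u(a)$ are uncorrelated, and so are their squares, by $4$-wise independence. By Chebyshev's inequality, the second and third conditions fail with probabilities at most $2^b/|A|$ and $4^4/(\eta^2|A|)$. The three bounds sum to at most $2^{-b}$, which proves the claim.

*The number of bad groups.* Let $Z$ be this number, and let $\theta:=\lceil h2^{b/3}\rceil\ge2\ell$. Any $\ell$ given groups are all bad with probability at most $2\cdot2^{-b\ell}$. Markov's inequality for $\binom Z\ell$ gives

$$\Pr[Z\ge\theta]\le 2\cdot2^{-b\ell}\,\frac{\binom{t'}{\ell}}{\binom\theta\ell}\le2\Big(\frac{2t'2^{-b}}{\theta}\Big)^{\ell}\le2\cdot2^{(1-b/3)\ell}\le2^{1-b\ell/4}\le2^{1-h-b}.$$

From now on, assume that $Z<\theta$, so that $Z\le h2^{b/3}$.

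*The new test.* Set $f'_u:=\sigma\sqrt G\,(F_u-\mathbb EF_u)$ for good $u$, and $f'_u:=0$ for bad $u$. Let $\sigma':=(1+\eta)\sigma\sqrt G$. Each $f'_u$ has mean zero and variance at most $\sigma'^2$, and

$$\max|f'_u|\le\sigma\sqrt G\,(2^{b/50}+1)\le\sigma'2^{b'/25}.$$

Thus $f'$ is a $(b',3b',\sigma')$-test, and its scale is $\sigma'h2^{b'/2}=(1+\eta)U$.

Finally, we bound $|f(\Psi(z'))-f'(z')|$. The good groups contribute at most

$$t'\sigma\sqrt G\,2^{-b/2}=2^{-g/2}U.$$

The bad groups contribute at most

$$h2^{b/3}\cdot G\sigma2^{b/25}\le2^{(1/3+1/10+1/25-1/2)b}\,U=2^{-2b/75}U.$$

The sum of the two is at most $\eta U$. ∎

## 4 A Sampler from Reed–Solomon Codes

In this section we handle all tests with $2^b\le\sqrt{\log h}$ using $O(h)$ random bits. The idea is that a codeword on which a test deviates is unusually likely under a certain product measure. We show that all such codewords solve one differential equation, and that this equation has few solutions.

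Let $p$ be a prime. The Hasse derivatives of $P\in\mathbb F_p[X]$ are defined by $P(X+T)=\sum_jP^{[j]}(X)T^j$. For $Q\in\mathbb F_p[X,Y_0,\dots,Y_r]$, write

$$Q[P]:=Q(X,P,P^{[1]},\dots,P^{[r]})\in\mathbb F_p[X].$$

The *$Y$-degree* of $Q$ is its total degree in $Y_0,\dots,Y_r$.

### 4.1 Interpolation

The following is a soft-decision form of the interpolation step in [BCPZZ26, Jer26].

**Lemma 4.1.** *There is a constant $r_0$ such that the following holds for $r_0\le r<k\le p$. For each $u\in\mathbb F_p$, let $\mu_u\colon\mathbb F_p\to(0,1]$ satisfy $\sum_y\mu_u(y)\le1$. Then there is a nonzero $Q\in\mathbb F_p[X,Y_0,\dots,Y_r]$, of $X$-degree and $Y$-degree at most $p^3$, such that $Q[P]=0$ for every $P$ of degree less than $k$ with*

$$\sum_{u\in\mathbb F_p}\ln\frac1{\mu_u(P(u))}\le(p-k)\ln r-4p\ln\ln r. \tag{3}$$

*Proof.* Put $L:=\ln r$, $W:=r^3$, and $D:=r^2(L+3)$. The *weight* of a vector $c=(c_1,\dots,c_r)$ is $\sum_jjc_j$, and $Y^c:=\prod_{j=1}^rY_j^{c_j}$. Let $\mathcal C$ be the set of $c\in\mathbb Z_{\ge0}^r$ of weight at most $W$ with $\sum_jc_j\le D$.

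We need two estimates on lattice points. The simplex of nonnegative real vectors of weight at most $W$ has volume $V:=W^r/(r!)^2$. For a uniform point $x$ in it, $x_j$ has mean $W/(j(r+1))$, so $\sum_jx_j$ has mean at most $r^2(L+1)$. By Markov's inequality, $\sum_jx_j\le D$ with probability at least $2/(L+3)\ge1/L$. Rounding such a point down gives an element of $\mathcal C$. Therefore

$$|\mathcal C|\ge V/L. \tag{4}$$

In the other direction, the unit cubes based at the nonnegative lattice points of weight at most $W+M$ lie in the simplex of weight at most $W+M+r^2$. The number of these points is therefore at most

$$V\Big(1+\frac{M+r^2}{W}\Big)^r\le V\exp(M/r^2+1). \tag{5}$$

We look for $Q$ in the span of the monomials $X^aY_0^{a'}Y^c$ with $a<pr^2$, $a'<r^2$, and $c\in\mathcal C$. These monomials obey the stated degree bounds. By (4), there are at least $pr^4V/L$ of them.

Assign to each pair $(u,y)\in\mathbb F_p^2$ the multiplicity

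$$M_{u,y}:=\max\Big\{0,\Big\lfloor r^2\ln\frac{r\mu_u(y)}{6L^3}\Big\rfloor\Big\}\le r^2L.$$

With new variables $T$ and $E$, substitute into $Q$

$$X=u+T,\qquad Y_0=y-\sum_{j=1}^r(-T)^jY_j+T^{r+1}E. \tag{6}$$

We require the result to be divisible by $T^{M_{u,y}}$. This is a set of homogeneous linear conditions on the coefficients of $Q$.

To count the conditions, suppose that $M:=M_{u,y}>0$. A monomial $T^iE^sY^c$ can occur after the substitution only if $s(r+1)\le i$ and $c$ has weight at most $W+i$. By (5), the number of such monomials with $i<M$ is at most

$$M\Big(\frac Mr+1\Big)V\exp(M/r^2+1)\le r^2L\cdot2rL\cdot V\cdot\frac{\mathrm e\,r\mu_u(y)}{6L^3}<\frac{r^4V}{L}\,\mu_u(y).$$

Summing over $(u,y)$, we find fewer than $pr^4V/L$ conditions. Hence a nonzero $Q$ satisfies all of them.

Now let $P$ be as in the statement. Taylor's formula gives

$$P(u)=\sum_{j\ge0}(-T)^jP^{[j]}(u+T).$$

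Thus (6) holds with $y=P(u)$, $Y_j=P^{[j]}(u+T)$, and some $E\in\mathbb F_p[T]$. It follows that $(X-u)^{M_{u,P(u)}}$ divides $Q[P]$. By (3), for $r_0$ large enough,

$$\begin{aligned}\sum_uM_{u,P(u)}&\ge r^2\Big(pL-p\ln(6L^3)-\sum_u\ln\frac1{\mu_u(P(u))}\Big)-p\\ &\ge r^2\big(kL+p\ln L-p\ln6-p\big)\ \ge\ r^2(kL+5p).\end{aligned}$$

On the other hand, $\deg Q[P]<pr^2+k(r^2+D)\le r^2(kL+5p)$. Therefore $Q[P]=0$. ∎

### 4.2 Counting the Solutions

Kopparty [Kop15] bounds the number of solutions of $Q[P]=0$ when the degree of $Q$ in each $Y_j$ is below $p$. We will take $r$ close to $p$, so our degrees exceed the characteristic. We handle this by extracting $p$th roots.

**Lemma 4.2.** *Let $r\ge15$, and let $Q\in\mathbb F_p[X,Y_0,\dots,Y_r]$ be nonzero, with $X$-degree and $Y$-degree at most $p^3$. Then at most $p^{15r}$ polynomials $P\in\mathbb F_p[X]$ of degree less than $p$ satisfy $Q[P]=0$.*

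*Proof.* Write $\partial_j:=\partial/\partial Y_j$. Given a solution $P$, start with $R:=Q$ and apply the following moves for as long as possible.

1. If $\partial_jR\ne0$ but $(\partial_jR)[P]=0$ for some $j$, replace $R$ by $\partial_jR$.
2. If $\partial_jR=0$ for all $j$, then $R\in\mathbb F_p[X,Y_0^p,\dots,Y_r^p]$, so $R=\sum_{i<p}X^iR_i^p$ for unique polynomials $R_i$. Replace $R$ by the first nonzero $R_i$.

Both moves preserve the conditions $R\ne0$ and $R[P]=0$. For the second move, this is because the polynomials $X^iR_i[P]^p$ involve disjoint sets of powers of $X$. In particular, the $Y$-degree of $R$ stays positive.

Each move lowers the $Y$-degree and does not raise the $X$-degree. The process therefore ends, and at that point $(\partial_jR)[P]\ne0$ for some $j$.

The second move divides the $Y$-degree by at least $p$, so it occurs at most three times. The derivatives commute and $\partial_j^p=0$, so a run of moves of the first kind is described by a vector in $\{0,\dots,p-1\}^{r+1}$. Consequently, there are at most $p^{4r+5}$ possibilities for the final $R$.

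Let $j$ be the largest index with $(\partial_jR)[P]\ne0$. This polynomial has degree less than $p^5$, so it is nonzero at some $a\in\mathbb F_{p^5}$. We claim that $P$ is determined by $R$, $a$, and the residue of $P$ modulo $(X-a)^{2r+1}$.

Suppose instead that $R[P+H]=0$, where $H\ne0$ has degree less than $p$ and vanishes at $a$ to order exactly $\nu>2r$. Since $\nu<p$, we have $\binom\nu i\ne0$ in $\mathbb F_p$ for all $i\le r$. Thus $H^{[i]}$ vanishes at $a$ to order exactly $\nu-i$. Expanding $R[P+H]$ gives

$$\sum_{i\le j}(\partial_iR)[P]\cdot H^{[i]}\equiv0\pmod{(X-a)^{2(\nu-r)}}.$$

The term $i=j$ has order exactly $\nu-j<2(\nu-r)$, and all other terms have larger order. This contradiction proves the claim.

The number of solutions is therefore at most $p^{4r+5}\cdot p^5\cdot p^{5(2r+1)}=p^{14r+15}\le p^{15r}$. ∎

### 4.3 The Sampler

**Lemma 4.3.** *There are constants $h_0$ and $C$ such that the following holds for $h\ge h_0$, $b\le\frac12\log\log h$, and $w\le(\log h)^{1/4}$. Using $O(h)$ random bits and $\mathsf{poly}(h)$ time, one can sample $z\in(\{0,1\}^w)^{h2^b}$ so that every $(b,w,\sigma)$-test $f$ of scale $U$ satisfies*

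$$\Pr[|f(z)|>CU]\le2\cdot2^{-h}.$$

*Proof.* Choose a prime $p$ with $h/\ln\ln h\le p\le2h/\ln\ln h$. Let $r:=\lceil h/\ln p\rceil$ and $k:=20r$. Partition $[h2^b]$ into sets $I_u$, $u\in\mathbb F_p$, each of size at most $\lceil h2^b/p\rceil$. For large $h$ we have

$$r_0\le r<k\le p\le h\qquad\text{and}\qquad w|I_u|\le\log p.$$

Identify $\mathbb F_p$ with $\{0,\dots,p-1\}$. Choose a polynomial $P$ of degree less than $k$ whose coefficients are independent uniform $\lfloor\log p\rfloor$-bit integers. This takes $O(h)$ random bits. The symbols $(z_i)_{i\in I_u}$ are the $w|I_u|$ least significant bits of $P(u)$.

Write $f(z)=\sum_uF_u(P(u))$, where $F_u$ collects the terms in $I_u$. Let $\lambda:=1/(\sigma2^{b/2})$, so that $\lambda U=h$. Since $|\lambda f_i|\le1$, the inequality $\exp(x)\le1+x+x^2$ for $|x|\le1$ gives

$$\mathbb E\exp(\lambda f_i)\le\exp(\lambda^2\sigma^2)=\exp(2^{-b}).$$

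For uniform $y\in\mathbb F_p$, every pattern of its $w|I_u|$ low bits has probability at most $2\cdot2^{-w|I_u|}$. Hence

$$\mu_u(y):=\frac1{2p}\exp\big(\lambda F_u(y)-|I_u|2^{-b}\big)$$

satisfies $\sum_y\mu_u(y)\le1$.

If $f(z)>CU$, then

$$\sum_u\ln\frac1{\mu_u(P(u))}=p\ln(2p)+h-\lambda f(z)\le p\ln p-(C-2)h.$$

Since $p/r\le\ln p$, the right-hand side of (3) is at least

$$p\ln p-k\ln p-5p\ln\ln p=p\ln p-O(h).$$

So, for a sufficiently large absolute constant $C$, every $P$ with $f(z)>CU$ satisfies (3). By Lemmas 4.1 and 4.2, there are at most $p^{15r}$ such polynomials. Each is chosen with probability at most $(2/p)^{20r}$. For large $h$, we get

$$\Pr[f(z)>CU]\le(2^{20}/p^5)^r\le p^{-r}\le2^{-h}.$$

The same argument applies to $-f$. ∎

## 5 The Construction

Enlarge $b_{\min}$, if necessary, so that $b_{\min}\ge100$ and $\sum_{b\ge b_{\min}}2^{-b/100}\le1$. Define

$$b^*:=\max\{b_{\min},\tfrac12\log\log h\}.$$

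> **Construction 1: The sampler.**
>
> - *Given:* Integers $m\ge1$, $h\ge4$, and $b_0\ge2$.
> - *Output:* A sequence of $h2^{b_0}$ strings in $\{0,1\}^m$.
> - *Construction:* Use independent randomness for every choice below.
>   1. Choose maps $\phi_i$ by Lemma 3.2 with $b=b_0$.
>   2. For $j=0,1,\dots$, as long as $b_j>b^*$, choose a map $\Psi_j$ by Lemma 3.3 with $b=b_j$ and the current symbol length, and set $b_{j+1}:=b_j-\lfloor b_j/10\rfloor$. Let $s$ be the number of maps chosen.
>   3. Sample $z$ by Lemma 4.3 with $b=b_s$ and the current symbol length. If the hypotheses of that lemma do not hold, let $z$ be the all-zeros sequence.
>   4. Let $x:=\Psi_0(\cdots\Psi_{s-1}(z)\cdots)$, and output $(\phi_i(x_i))_i$.

### 5.1 The Analysis

*Proof of Theorem 1.1.* Fix $f_1,\dots,f_t\colon\{0,1\}^m\to[0,1]$, where $t=h2^{b_0}$, and let $U_0:=h2^{b_0/2}$.

By Lemma 3.2, Step 1 changes the sum of the means by at most $3U_0$, except with probability $2\cdot2^{-h}$. After centering, the functions $f_i\circ\phi_i$ form a test with $\sigma=1$ and scale $U_0$.

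Now apply Lemma 3.3 once for each round of Step 2. The test entering round $j$ depends only on earlier choices, so it is independent of $\Psi_j$. The $b_j$ with $j<s$ are distinct integers exceeding $b_{\min}$. Hence the probability that some round fails is at most $\sum_j2^{1-h-b_j}\le2^{-h}$, and the parameters $\eta_j:=2^{-b_j/100}$ sum to at most $1$. If no round fails, every scale is at most $U_0\prod_j(1+\eta_j)\le\mathrm eU_0$. The errors of all the rounds then add up to at most $\mathrm eU_0$.

In Step 3 we have $b_s\le b^*=O(\log\log h)$, and the symbol length is also $O(\log\log h)$. So Lemma 4.3 applies whenever $h$ exceeds some absolute constant. It bounds the last test by $O(U_0)$, except with probability $2\cdot2^{-h}$. For smaller $h$ we have $b_s=O(1)$, and (2) gives the same bound with certainty.

Altogether, except with probability $5\cdot2^{-h}\le\delta$,

$$\Big|\frac1t\sum_i\big(f_i(\phi_i(x_i))-\mathbb Ef_i\big)\Big|=O(U_0/t)=O(2^{-b_0/2}).$$

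This is at most $\epsilon$ for a suitable $b_0=2\log(1/\epsilon)+O(1)$, which gives $t=O(h/\epsilon^2)$.

It remains to count the random bits. Steps 1 and 3 use $m+O(h+b_0)$ bits in total. In round $j$ of Step 2, the symbol length is $O(b_j)$. This is immediate for $j\ge1$, and for $j=0$ it follows from $b_0>b^*$. Thus round $j$ uses $O(h+b_j)$ bits. Since $b_{j+1}\le0.91b_j$, we have $\sum_jb_j=O(b_0)$ and

$$s=O(\log(2+b_0/b^*))=O(J).$$

The total is $m+O(Jh+\log(1/\epsilon))$.

Finally, one output symbol requires one symbol of $z$, one table entry from each round, and one value of $\phi_i$. Each is computable in time $\mathsf{poly}(m,h,b_0)$, so the sampler is explicit. ∎

*Proof of Theorem 1.3.* Choose a constant $s_0$ with $1/2-0.91^{s_0}\ge1/(2+\alpha)$, and stop Step 2 after at most $s_0$ rounds. If the last value $b_s$ is at most $b^*$, proceed as before. Otherwise take $z=0$, and use (2) together with $b_s\le0.91^{s_0}b_0$.

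In either case, the error is $O(2^{-b_0/(2+\alpha)})$, except with probability $\delta$. Now choose $b_0=(2+\alpha)\log(1/\epsilon)+O_\alpha(1)$. The number of random bits is $m+O_\alpha(h+b_0)$. ∎

### 5.2 Extractors and Codes

*Proof of Corollary 1.2.* Let $h$ be the smallest power of two with $h\ge\Delta+\log(1/\epsilon)+4$, so that $h=\Theta(\Delta)$. Apply Theorem 1.1 with error $\epsilon/2$ and $\delta:=2^{3-h}$. For $c$ large enough, the sampler uses at most $n$ random bits. Its number of samples $t=h2^{b_0}=O(\Delta/\epsilon^2)$ is a power of two. Let $E(x,i)$ be the $i$th sample on the random string $x\in\{0,1\}^n$, ignoring any unused bits.

A distinguisher on pairs $(i,y)$ is a sequence of Boolean functions $f_i(y)$. The sampler fails for this sequence on at most $\delta2^n$ strings $x$. A source of min-entropy at least $n-\Delta$ gives these strings probability at most $2^\Delta\delta\le\epsilon/2$. Every other string contributes an advantage of at most $\epsilon/2$. Hence the total advantage is at most $\epsilon$. ∎

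The sampler also gives short descriptions of low-rate codes that meet the Gilbert–Varshamov bound up to a constant factor in the rate.

**Corollary 5.1.** *For all $k\ge1$ and $\epsilon\le1/4$, there is an ensemble of binary $k\times O(k/\epsilon^2)$ matrices, indexed by $O(k\log\log(1/\epsilon)+\log(1/\epsilon))$ bits, with the following properties.*

- *All but a $2^{-k}$ fraction of the matrices generate a code of dimension $k$ and relative distance at least $1/2-\epsilon$.*
- *Each entry is computable from the index in time $\mathsf{poly}(k,\log(1/\epsilon))$.*

*If $\epsilon\ge1/\mathsf{polylog}(k)$, then $O(k)$ index bits suffice.*

*Proof.* Use the samples of Theorem 1.1, with $m=k$ and $\delta=2^{-2k}$, as the columns. Take a union bound over the nonzero linear functions on $\mathbb F_2^k$. ∎

## 6 Notes

The composition of samplers in Lemma 3.2 follows ideas of Bellare and Rompel [BR94] and Xun and Zuckerman [XZ25]. Shrinking a problem over doubly logarithmically many rounds of limited independence is a known strategy, used in [CRSW11, KMN11, GMRTV12]. Its closest form to ours is the alphabet and dimension reduction of Gopalan, Kane, and Meka [GKM15]. Lemma 3.3 differs in that it measures the dimension relative to $h$ and discards exceptional groups outright. This makes the number of rounds depend on the accuracy rather than on the total number of samples.

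The substitution (6) and the two cutoffs defining $\mathcal C$ are due to Brakensiek, Chen, Putterman, Zhang, and Zheng [BCPZZ26]. Jeronimo [Jer26] optimized their estimates for an arbitrary number of derivatives and applied them to list recovery. Multiplicities that depend on the likelihood of a symbol go back to Koetter and Vardy [KV03]. Lemma 4.2 extends the lifting argument of Kopparty [Kop15].

## 7 Concluding Remarks

The factor $J$ arises because each merging round needs $\Theta(h)$ random bits that are independent of the earlier rounds. The Reed–Solomon step avoids this cost, but its symbols carry only about $\log h$ bits, which limits the accuracy it can reach. A version of Lemma 4.3 for $2^b=h^{\Omega(1)}$ and $w=O(b)$ would give optimal samplers whenever $\epsilon\ge1/\mathsf{poly}(h)$.

For the applications in [Che10], the main remaining question is whether the seed length (1) can be attained explicitly at every min-entropy, together with an entropy loss of $O(\log(1/\epsilon))$.
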